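\documentclass[11pt,a4paper]{amsart}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\newtheorem{corx}[thmx]{Corollary}
\newtheorem*{ques}{Question}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathcal C}
\newcommand{\CD}{\mathcal D}
\newcommand{\CF}{\mathcal F}
\newcommand{\CG}{\mathcal G}
\newcommand{\CH}{\mathcal H}
\newcommand{\CO}{\mathcal O}
\newcommand{\CS}{\mathcal S}
\newcommand{\CT}{\mathcal T}
\newcommand{\CV}{\mathcal V}
\newcommand{\CZ}{\mathcal Z}
\newcommand{\GU}{\CG^{(0)}}
\newcommand{\Z}{\mathbb Z}
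\newcommand{\eps}{\varepsilon}
\newcommand{\Ell}{\operatorname{Ell}}

\title[Almost elementary models via products]{Almost elementary groupoid models via products}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Ma and Wu proved that, for a large class of Elliott invariants, classifiability of a unital $C^*$-algebra is equivalent to the existence of a minimal amenable almost elementary groupoid model. We give a short new construction of these models. Its main step, proved directly from the definitions, is that every minimal amenable principal \'etale groupoid with compact unit space becomes almost elementary after taking the product with the Deeley--Putnam--Strung model of the Jiang--Su algebra. No theorem on almost finiteness or dynamical comparison is used, and no assumption on dimension is made. Combined with known groupoid models, the argument also removes the restriction on the Elliott invariant.
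\end{abstract}

\maketitle

\section{Introduction}

A $C^*$-algebra is called \emph{classifiable} if it is simple, separable and nuclear, satisfies the UCT, and absorbs the Jiang--Su algebra $\CZ$ tensorially. Unital classifiable algebras are determined by their Elliott invariants (see \cite{CGSTW} and the references there). They all arise from twisted \'etale groupoids \cite{Li,Sp,CFH}, so one would like to see $\CZ$-stability at the level of the groupoid. For this purpose Ma and Wu \cite{MW20} introduced \emph{almost elementariness}, which extends both almost finiteness and pure infiniteness. They proved that it yields $\CZ$-stability for minimal amenable groupoids, and in \cite{MW24} they asked about the converse.

\begin{ques}
Does each classifiable $C^*$-algebra come from a minimal, amenable, almost elementary groupoid, possibly with a twist?
\end{ques}

Their main theorem concerns the class $\CC$ of $C^*$-algebras whose Elliott invariant is one of the following, where $G_0$ and $G_1$ are countable abelian groups:
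\begin{enumerate}
\item the invariant of a unital AF algebra;
\item a traceless invariant $((G_0,u),G_1)$, with $u\in G_0$;
\item $((\Z\oplus G_0,\Z_{>0}\oplus G_0,(k,0)),G_1,\Delta,r)$, where $k\geq1$, $\Delta$ is a finite-dimensional Choquet simplex, and $r(\tau)(n,g)=n/k$;
\item the invariant of $C(Y)\rtimes_r\Gamma$, for a free minimal action of a discrete amenable group $\Gamma$ on a finite-dimensional compact Hausdorff space $Y$.
\end{enumerate}

\begin{thmx}[Ma--Wu \cite{MW24}]\label{thm:A}
Let $A\in\CC$ be unital and not a matrix algebra. Then $A$ is classifiable if and only if $A\cong C^*_r(\CG)$ for a minimal, topologically amenable, almost elementary, second countable, locally compact Hausdorff \'etale groupoid $\CG$ with compact unit space.
\end{thmx}

The exclusion of matrix algebras is implicit in \cite{MW24}. They have such models, namely the finite pair groupoids, but they are not $\CZ$-stable.

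The ``if'' direction is the earlier theorem of \cite{MW20}, which we quote just as \cite{MW24} does. The work lies in the ``only if'' direction, and the proof in \cite{MW24} examines the models one family at a time. For (3) and (4) it obtains almost finiteness of a global action from theorems of Kerr--Szab\'o \cite{KS} and Naryshkin \cite{Na24}, deduces comparison from \cite{Kerr}, and transfers these properties to a partial action. For (2) it analyzes the path spaces of Spielberg's graphs and applies \cite{Ma22}. There are now other routes to some of the cases. Glasner and Liu \cite{GL} proved the almost finiteness conjecture for amenable groups, which bears on (4). Amenable ample groupoids are treated in \cite{ET26,LMW}, and further criteria and examples appear in \cite{Lu,MWWZ}.

We use none of these regularity theorems, and we never look inside the given model. Let $\CH$ be the orbit-breaking groupoid of Deeley, Putnam and Strung \cite{DPS1}, for which $C^*_r(\CH)\cong\CZ$.

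\begin{thmx}\label{thm:B}
Let $\CG$ be a minimal, amenable, principal, second countable, locally compact Hausdorff \'etale groupoid with compact unit space. Then $\CG\times\CH$ is almost elementary.
\end{thmx}

As $C^*_r(\CG\times\CH)\cong C^*_r(\CG)\otimes\CZ$, this handles (1), (3) and (4) together. For (2) we replace $\CH$ by the standard model of $\CO_\infty$, and the corresponding statement takes a few lines. Since the models are arbitrary, the unital case of the Question follows as well.

\begin{corx}\label{cor:C}
Every unital classifiable $C^*$-algebra is the reduced $C^*$-algebra of a twist over a groupoid with the properties listed in Theorem~\ref{thm:A}. Given the recent preprint \cite{IR}, the twist can be taken trivial, so that Theorem~\ref{thm:A} holds without the assumption $A\in\CC$.
\end{corx}

The idea behind Theorem~\ref{thm:B} is to use the unit space of $\CH$ as a source of randomness. Amenability and the Hahn--Banach theorem give a \emph{random} castle in $\CG$ that covers every single point with high probability. Letting the second coordinate choose the castle produces one castle in $\CG\times\CH$. Its remainder is small in each fibre over $\GU$. Hence the remainder can be moved within the fibres, where the dynamics is that of one homeomorphism and a greedy matching suffices.

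Several ideas come from earlier work. Multiplying by $\CH$, and treating the broken orbit separately, is the approach of \cite[Section~4]{MW24} to crossed products. Regularity of products of group actions is studied in \cite{KL,KLTV}. Lemma~\ref{lem:centre} is a form of the Connes--Feldman--Weiss theorem \cite{CFW}, which we prove by the correlated sampling technique of \cite{KT,BNS}. Proposition~\ref{prop:random} is an analogue for open castles of the randomized hyperfiniteness of Elek and Tim\'ar \cite{ET24}; for the duality step compare \cite{Elek}. The matching in Lemma~\ref{lem:fibre} is a variant of Naryshkin's greedy algorithm \cite{Na22}.

\section{Preliminaries}

Below, \emph{groupoid} means a second countable, locally compact, Hausdorff, \'etale groupoid with compact unit space; see \cite{Ren} for background. Unit spaces carry fixed compatible metrics, and their products carry the maximum metric. For $K\subseteq\CG$ and $U\subseteq\GU$ we have $KU=\{\gamma\in K:s(\gamma)\in U\}$. The first two definitions are those of \cite{MW20,MW24}.

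\begin{defn}
Let $F,O\subseteq\GU$ with $O$ open. We write $F\prec O$ if there is an open set $S\subseteq\CG$ on which $s$ is injective, with $F\subseteq r(S)$ and $s(S)\subseteq O$.
\end{defn}

Multiplying the witnessing sets shows that $\prec$ is transitive. Taking their union shows that $F_1\prec O_1$ and $F_2\prec O_2$ imply $F_1\cup F_2\prec O_1\cup O_2$ when $O_1\cap O_2=\emptyset$.

\begin{defn}
An \emph{open castle} is a finite family of disjoint nonempty open subsets of $\CG$, called \emph{ladders}, which is closed under $r$, $s$, inverses and nonempty products, and in which each ladder is determined by its range and source. The ladders contained in $\GU$ are its \emph{levels}.

The groupoid $\CG$ is \emph{almost elementary} if, for every compact $K\subseteq\CG$, finite open cover $\CV$ of $\GU$ and nonempty open $O\subseteq\GU$, there are nonempty open castles $\CD_0\subseteq\CD$ such that
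\begin{enumerate}[label=(\roman*)]
\item $(K\cup K^{-1})C$ and $C(K\cup K^{-1})$ lie in $\bigcup\CD$ for all $C\in\CD_0$;
\item each level of $\CD_0$ lies in a member of $\CV$;
\item the complement $R$ of the union of the levels of $\CD_0$ satisfies $R\prec O$.
\end{enumerate}
\end{defn}

By a \emph{tower} we mean a finite family $(B_j)$ of open bisections with a common source, called the \emph{base}, and with disjoint ranges, called the \emph{levels}. Its \emph{ladders} are the sets $B_iB_j^{-1}$. If finitely many towers have pairwise disjoint levels, their nonempty ladders form an open castle. The bases need not be levels and may overlap.

\begin{defn}
Let $K\subseteq\CG$ be compact and $\delta>0$. A set $U\subseteq\GU$ is \emph{$(K,\delta)$-tiled} if there are finitely many towers, with pairwise disjoint levels of diameter less than $\delta$, such that $U$ is a union of some of the levels and $KU$ is covered by the ladders.
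\end{defn}

\begin{lem}\label{lem:criterion}
Suppose that for every compact $K$, $\delta>0$ and nonempty open $O\subseteq\GU$ there is a nonempty $(K,\delta)$-tiled set $U$ with $\GU\setminus U\prec O$. Then $\CG$ is almost elementary.
\end{lem}

\begin{proof}
We may assume $K=K^{-1}$. Let $\delta$ be a Lebesgue number of $\CV$, let $\CD$ be the castle given by the towers, and let $\CD_0$ consist of the ladders with range and source in $U$. Conditions (ii) and (iii) are clear. Since $\bigcup\CD$ is a subgroupoid, for $C\in\CD_0$ it contains $KC=(Kr(C))C$, and hence also $CK=(KC^{-1})^{-1}$.
\end{proof}

\section{Castles in amenable principal groupoids}

In this section $\CG$ is amenable and principal, $Y=\GU$, $K\subseteq\CG$ is compact, and $\delta,\eps>0$. We write $(y,z)$ for the unique arrow from $z$ to $y$, when there is one. Amenability \cite{AR} means that for every compact $K$ and $\eta>0$ there is a nonnegative $\xi\in C_c(\CG)$ with
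\begin{equation}\label{eq:reiter}
\sum_z\xi(y,z)=1\quad(y\in Y),\qquad
\sum_z|\xi(y,z)-\xi(y',z)|<\eta\quad((y',y)\in K).
\end{equation}
We first work with one Borel probability measure $\nu$ on $Y$, which need not be invariant.

\begin{lem}\label{lem:centre}
There are a compact set $L\subseteq\CG$ and a Borel map $c\colon Y\to Y$ such that $(y,c(y))\in L$ for all $y$, and the Borel set
\[
Y'=\{y\in Y: c(y')=c(y)\text{ whenever }(y',y)\in K\}
\]
has $\nu(Y')>1-\eps$.
\end{lem}

\begin{proof}
We may assume $Y\subseteq K=K^{-1}$. Cover $K$ by $m$ open bisections, take $\xi$ as in \eqref{eq:reiter} with $\eta=\eps/m$, and let $L$ be its support. The compact set $L^{-1}KL\setminus Y$ contains no isotropy. So $Y$ has a finite Borel partition, into pieces of small diameter, such that no arrow of this set has both ends in one piece.

Give the pieces independent exponential random variables of rate $1$, and let $\omega(z)$ be the variable of the piece containing $z$. Among the finitely many $z$ with $\xi(y,z)>0$, let $c(y)$ be the one minimizing $\omega(z)/\xi(y,z)$. Ties are broken by a fixed ordering of the pieces. As $L$ is covered by finitely many open bisections, $c(y)$ is jointly Borel in $\omega$ and $y$.

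Fix $(y',y)\in K$, and let $a(z)$ and $b(z)$ be the minimum and the maximum of $\xi(y,z)$ and $\xi(y',z)$. The points $z$ with $b(z)>0$ are joined to each other by arrows of $L^{-1}KL$, so their variables are independent. Suppose $a(z)>0$. The event
\[
\omega(z)/a(z)<\omega(w)/b(w)\quad\text{for all }w\neq z\text{ with }b(w)>0
\]
forces $c(y)=c(y')=z$, and it has probability $a(z)/(a(z)+\sum_{w\ne z}b(w))\geq a(z)/\sum_w b(w)$. Since $\sum b\geq1$, summing over $z$ gives
\[
\mathbb P\bigl(c(y)=c(y')\bigr)\geq\frac{\sum a}{\sum b}\geq1-\sum(b-a)>1-\eta .
\]
Thus each $y$ lies in $Y'$ with probability greater than $1-m\eta=1-\eps$. By Fubini's theorem, some value of $\omega$ gives $\nu(Y')>1-\eps$.
\end{proof}

The fibres of $c$ form Borel towers, which we now make open.

\begin{lem}\label{lem:onemeasure}
There is a $(K,\delta)$-tiled set $U$ with $\nu(U)>1-\eps$.
\end{lem}

\begin{proof}
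Take $L$, $c$ and $Y'$ from Lemma~\ref{lem:centre}. Cover $L$ by finitely many open bisections $B_j$ whose ranges have diameter less than $\delta$, and let $\theta_j\colon s(B_j)\to r(B_j)$ be the induced homeomorphisms. Let $\ell(y)$ be the least $j$ with $(y,c(y))\in B_j$, so that $y=\theta_{\ell(y)}(c(y))$.

Partition $c(Y)$ into finitely many Borel sets $S_p$ on which the index sets
\[
J_p=\ell(c^{-1}(z))\qquad\text{and}\qquad I_p=\ell(c^{-1}(z)\cap Y')
\]
do not depend on $z\in S_p$. For $j\in J_p$ we have $\theta_j(S_p)=\{y:c(y)\in S_p,\ \ell(y)=j\}$. These sets therefore partition $Y$, and those with $j\in I_p$ partition $Y'$. By the definition of $Y'$ and principality, every $z\in S_p$ satisfies
\begin{equation}\label{eq:inner}
K\{\theta_i(z)\}\subseteq\bigcup_{j\in J_p}B_jB_i^{-1}\qquad\text{for all }i\in I_p .
\end{equation}
This is an open condition on $z$, because it says that $\theta_i(z)$ avoids the compact set $s(K\setminus\bigcup_{j\in J_p}B_jB_i^{-1})$.

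By inner regularity, choose compact sets $C_p\subseteq S_p$ with $\sum_p\sum_{i\in I_p}\nu(\theta_i(C_p))>1-\eps$. The compact sets $\theta_j(C_p)$, $j\in J_p$, are pairwise disjoint. Hence there are open sets $V_p$, with $C_p\subseteq V_p\subseteq\bigcap_{j\in J_p}s(B_j)$, on which \eqref{eq:inner} holds and for which the sets $\theta_j(V_p)$ are still pairwise disjoint. The towers $(B_jV_p)_{j\in J_p}$ show that $U=\bigcup_p\bigcup_{i\in I_p}\theta_i(V_p)$ is $(K,\delta)$-tiled.
\end{proof}

Since $\nu$ was arbitrary, duality gives a statement about every point.

\begin{prop}\label{prop:random}
There are $(K,\delta)$-tiled sets $U_1,\dots,U_n$ and weights $t_i>0$ with $\sum_i t_i=1$ such that $\sum_i t_i1_{U_i}(y)>1-\eps$ for every $y\in Y$.
\end{prop}

\begin{proof}
Let $\CF$ be the set of $f\in C(Y,\mathbb R)$ with $f\leq1_U$ for some $(K,\delta)$-tiled $U$. It suffices to show that the convex hull of $\CF$ meets the open convex set $\Omega=\{g\in C(Y,\mathbb R):g>1-\eps\}$.

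If it does not, the Hahn--Banach theorem gives a nonzero continuous functional $\nu$ with $\nu(f)\leq\nu(g)$ for all $f\in\CF$ and $g\in\Omega$. As $\Omega$ is stable under adding positive functions, $\nu$ is positive, and we may scale it to be a probability measure. Then $\nu(f)\leq1-\eps$ on $\CF$, so $\nu(U)\leq1-\eps$ for every $(K,\delta)$-tiled $U$. This contradicts Lemma~\ref{lem:onemeasure}.
\end{proof}

\section{Almost elementariness of product groupoids}

We begin by reducing comparison in a product to comparison in the second coordinate.

\begin{lem}\label{lem:strip}
Let $\CG$ and $\CG'$ be minimal groupoids with unit spaces $Y$ and $X$, where $X$ is infinite. For every nonempty open $O\subseteq Y\times X$ there is a nonempty open $P\subseteq X$ with $Y\times P\prec O$ in $\CG\times\CG'$.
\end{lem}

\begin{proof}
Take a nonempty open box $O_1\times O_2\subseteq O$. By minimality and compactness, there are open bisections $B_1,\dots,B_m$ of $\CG$ with sources in $O_1$ and ranges covering $Y$. The space $X$ has no isolated points, since otherwise it would be a single discrete orbit, and hence finite. So any orbit of $\CG'$ meets $O_2$ in $m$ distinct points. Thickening the arrows from these points to one unit gives open bisections $D_1,\dots,D_m$ of $\CG'$ with disjoint sources in $O_2$ and a common nonempty range $P$. The set $\bigcup_jB_j\times D_j$ witnesses $Y\times P\prec O$.
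\end{proof}

This already suffices in the purely infinite case. Let $\CH_\infty$ be the groupoid of the graph with one vertex and countably infinitely many loops \cite{Pat}. It is minimal, amenable and topologically principal, and $C^*_r(\CH_\infty)\cong\CO_\infty$. Its unit space $X_\infty$ is the compact space of finite and infinite words over $\mathbb N$. Every nonempty open set $P\subseteq X_\infty$ contains a cylinder $\alpha X_\infty$, and deleting the prefix $\alpha$ is implemented by an open bisection. Thus $X_\infty\prec P$.

\begin{prop}\label{prop:infinite}
If $\CG$ is minimal and topologically principal, then $\CG\times\CH_\infty$ is almost elementary.
\end{prop}

\begin{proof}
Let $K$, $\delta$ and $O$ be given, and enlarge $K$ to contain all units. With $P$ as in Lemma~\ref{lem:strip}, we have $\GU\times X_\infty\prec\GU\times P\prec O$. By Lemma~\ref{lem:criterion}, it remains to find any nonempty $(K,\delta)$-tiled set.

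Let $w$ be a unit with trivial isotropy. The arrows $w=\gamma_0,\gamma_1,\dots,\gamma_m$ of $K\{w\}$ have distinct ranges. Choose open bisections $B_j\ni\gamma_j$ with disjoint ranges of diameter less than $\delta$, where $B_0$ consists of units. Then $U=\bigl(\bigcap_js(B_j)\bigr)\setminus s\bigl(K\setminus\bigcup_jB_j\bigr)$ is an open neighbourhood of $w$, and it is tiled by the tower $(B_jU)$.
\end{proof}

We turn to the model of $\CZ$. By \cite{DPS1}, there are a minimal uniquely ergodic homeomorphism $\varphi$ of an infinite compact metric space $X$ and a point $x_0\in X$ with the following property. Let $\CH\subseteq X\rtimes_\varphi\Z$ be the open subgroupoid obtained by deleting the arrows between $\varphi^k(x_0)$ and $\varphi^l(x_0)$ for all $k\leq0<l$. Then $\CH$ is minimal, amenable and principal, and $C^*_r(\CH)\cong\CZ$. The invariant probability measure $\mu$ of $\varphi$ is nonatomic, has full support, and is preserved by the open bisections of $\CH$. For $R\subseteq Y\times X$ we write $R_y=\{x:(y,x)\in R\}$.

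\begin{lem}\label{lem:fibre}
Let $\CG$ be a groupoid with unit space $Y$, and let $P\subseteq X$ be nonempty and open. There is $\eps\in(0,1)$ such that every closed set $R\subseteq Y\times X$ with $\mu(R_y)<\eps$ for all $y$ satisfies $R\prec Y\times P$ in $\CG\times\CH$.
\end{lem}

\begin{proof}
Choose disjoint nonempty open sets $P',P''\subseteq P$. Put $\eps=\mu(P')$, $Q=Y\times P'$ and $T=\mathrm{id}\times\varphi$. Given $R$, there is $N$ such that
\begin{equation}\label{eq:count}
|\{0\leq k\leq N:T^kw\in R\}|<|\{0\leq k\leq N:T^kw\in Q\}|\qquad\text{for all }w\in Y\times X.
\end{equation}
Indeed, otherwise pick a counterexample $w_N=(y_N,x_N)$ for each $N$, and pass to a subsequence with $y_N\to y$. By unique ergodicity, the uniform measures on $\{T^kw_N:0\leq k\leq N\}$ converge weak$^*$ to $\delta_y\otimes\mu$. As $R$ is closed and $Q$ is open, this gives $\mu(R_y)\geq\mu(P')$, a contradiction.

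We now match $R$ into $Q$. Put $R_0=R$, $Q_0=Q$, and for $0\leq k\leq N$ let
\[
R_{k+1}=R_k\setminus T^{-k}Q_k,\qquad Q_{k+1}=Q_k\setminus T^kR_k .
\]
Thus step $k$ pairs each $w\in R_k$ for which $T^kw\in Q_k$ with the point $T^kw$, and removes both. Each $R_k$ is closed and each $Q_k$ is open. Suppose $w\in R_{N+1}$. If $T^kw\in Q$ with $0\leq k\leq N$, then $T^kw\notin Q_k$, so it was paired at some step $l<k$ with the point $T^{k-l}w\in R$. Distinct points have distinct partners, which contradicts \eqref{eq:count}. Hence $R_{N+1}=\emptyset$.

Next we show, by downward induction from $k=N+1$, that there are disjoint open sets $W_k,\dots,W_N\subseteq Q_k$ with $R_k\subseteq\bigcup_{j\geq k}T^{-j}W_j$. Given such sets for $k+1$, compactness of $R_{k+1}$ allows us to shrink them so that their closures lie in $Q_{k+1}$. Then $W_k=Q_k\setminus\bigcup_{j>k}\overline{W_j}$ contains $Q_k\setminus Q_{k+1}=T^k(R_k\setminus R_{k+1})$, as required.

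Take these sets for $k=0$. Consider the arrows of $Y\times\CH$ that go from a point $w\in W_j$ to $T^{-j}w$, for $0\leq j\leq N$. They form an open subset of $\CG\times\CH$ on which $s$ is injective. The arrow of $X\rtimes_\varphi\Z$ from $\varphi^j(x)$ to $x$ belongs to $\CH$ unless $x$ lies in the finite set $F=\{\varphi^{-l}(x_0):0\leq l\leq N\}$. Therefore $R\setminus(Y\times F)\prec Y\times P'$.

Finally, every orbit of $\CH$ meets $P''$ in an infinite set. So there are arrows from distinct points of $P''$ to the points of $F$, and thickening them gives $Y\times F\prec Y\times P''$. Together, the two relations give $R\prec Y\times P$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
We apply Lemma~\ref{lem:criterion}. Put $Y=\GU$, and let $K$, $\delta$ and $O$ be given. We may assume $K=K_1\times K_2$ with $K_1\subseteq\CG$ and $K_2\subseteq\CH$ compact. Take $P$ from Lemma~\ref{lem:strip}, then $\eps$ from Lemma~\ref{lem:fibre}, and put $\eta=\eps/3$.

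Proposition~\ref{prop:random} gives $(K_1,\delta)$-tiled sets $U_1,\dots,U_n\subseteq Y$ and weights $t_i$ with $\sum_it_i1_{U_i}>1-\eta$. Let $\CS_i$ be the family of towers for $U_i$. Lemma~\ref{lem:onemeasure}, applied to $\CH$ and $\mu$, gives a $(K_2,\delta)$-tiled set $V\subseteq X$ with $\mu(V)>1-\eta$.

We split the towers for $V$ according to the weights. As $\mu$ is nonatomic and regular, the base $E$ of each tower contains disjoint open sets $E_1,\dots,E_n$ with $\mu(E_i)\geq(1-\eta)t_i\mu(E)$. Let $\CT_i$ be the family of towers obtained by restricting each base $E$ to $E_i$, and let $V_i$ be the union of the levels of $\CT_i$ that lie in $V$. Then $V_i$ is $(K_2,\delta)$-tiled by $\CT_i$, and the levels of $\CT_1,\dots,\CT_n$ are pairwise disjoint. By invariance of $\mu$, we have $\mu(V_i)\geq(1-\eta)^2t_i$.

For each $i$, form the product $(B_j\times D_l)_{j,l}$ of every tower $(B_j)\in\CS_i$ with every tower $(D_l)\in\CT_i$. All the resulting levels are pairwise disjoint, since for different $i$ their second coordinates are. Their ladders are the products of ladders. Hence
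\[
U=\bigsqcup_{i=1}^nU_i\times V_i
\]
is $(K,\delta)$-tiled. For every $y\in Y$,
\[
\mu(U_y)=\sum_i1_{U_i}(y)\,\mu(V_i)>(1-\eta)^3\geq1-\eps .
\]
So $U$ is nonempty, and $(Y\times X)\setminus U\prec Y\times P\prec O$.
\end{proof}

\section{Groupoid models for classifiable $C^*$-algebras}

Minimality, amenability and topological principality pass to products, and $C^*_r(\CG\times\CG')\cong C^*_r(\CG)\otimes_{\min}C^*_r(\CG')$. Besides the classification theorem, we use the following known results.
\begin{enumerate}[label=(\alph*)]
\item The reduced $C^*$-algebra of a minimal, amenable, topologically principal groupoid is unital, simple, separable and nuclear, and satisfies the UCT \cite{AR,BCFS,Tu}.
\item For a unital simple $C^*$-algebra $B$, the group $K_0(B\otimes\CZ)$ is weakly unperforated. If $K_0(B)$ is weakly unperforated, then $\Ell(B\otimes\CZ)\cong\Ell(B)$ \cite{GJS}.
\item Every unital UCT Kirchberg algebra has a minimal, amenable, topologically principal groupoid model \cite{Sp,CFH}, and absorbs $\CO_\infty$ \cite{KP}.
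\item Every invariant of type (3) is that of the $C^*$-algebra of a minimal, amenable, principal groupoid \cite[Corollary~6.4]{DPS2}.
\item The reduced $C^*$-algebra of a minimal, amenable, almost elementary groupoid with infinite unit space is classifiable \cite[Section~13]{MW20}.
\end{enumerate}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
Suppose $A\cong C^*_r(\CG)$ with $\CG$ as in the statement. If $\GU$ is infinite, then $A$ is classifiable by (e). If $\GU$ is finite, then $\CG$ is transitive and discrete. Given an isotropy element, let $K$ contain a conjugate of it at every unit. Castles contain no nontrivial isotropy, so the element is trivial. Then $A$ would be a matrix algebra, which is excluded.

Conversely, let $A\in\CC$ be unital and classifiable. In case (2), $A$ is a Kirchberg algebra. With $\CG$ the model from (c), we get $A\cong A\otimes\CO_\infty\cong C^*_r(\CG\times\CH_\infty)$, and Proposition~\ref{prop:infinite} applies.

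In each remaining case there is a minimal, amenable, principal groupoid $\CG$ such that $B=C^*_r(\CG)$ has $\Ell(B)\cong\Ell(A)$. In case (1), the AF algebra is simple because its ordered $K_0$-group is, and we take the tail equivalence groupoid of a Bratteli diagram for it \cite{Ren}. In case (3) we use (d). In case (4) we take $Y\rtimes\Gamma$; see Remark~\ref{rmk:separable} if this is not second countable.

By (a), $B\otimes\CZ$ is classifiable. By (b), $K_0(B)\cong K_0(A)$ is weakly unperforated, and so $\Ell(B\otimes\CZ)\cong\Ell(A)$. The classification theorem gives
\[
A\cong B\otimes\CZ\cong C^*_r(\CG\times\CH),
\]
and $\CG\times\CH$ is almost elementary by Theorem~\ref{thm:B}.
\end{proof}

\begin{rmk}\label{rmk:separable}
The proof in \cite{MW24} treats (4) for countable $\Gamma$ and metrizable $Y$. The general case reduces to this by a standard closing-off argument. Let $B=C(Y)\rtimes_r\Gamma$ have the invariant of a separable algebra, so that $K_*(B)$ is countable and $T(B)$ is metrizable. Every countable subset of $B$ lies in a subalgebra $B_0=C(Y_0)\rtimes_r\Gamma_0$, where $\Gamma_0\leq\Gamma$ is countable and $Y_0$ is a metrizable $\Gamma_0$-factor of $Y$. Start with a $B_0$ that represents all classes in $K_0(B)^+$ and $K_1(B)$ and separates $T(B)$. Enlarge it countably many times, each time adding
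\begin{itemize}
\item for each $g\in\Gamma_0\setminus\{e\}$, finitely many functions that together separate every $y\in Y$ from $gy$;
\item for each nonempty set in a countable base of $Y_0$, finitely many group elements whose translates of its preimage cover $Y$;
\item elements witnessing the vanishing of each class in the kernel of $K_*(B_0)\to K_*(B)$;
\item for countably many self-adjoint $b$, dense in the self-adjoint part of $B_0$, countably many $x_i\in B$ approximating the infimum in the Hahn--Banach formula
\[
\textstyle\sup_{\tau\in T(B)}\tau(b)=\inf\max\operatorname{sp}\bigl(b+\sum_i[x_i^*,x_i]\bigr).
\]
\end{itemize}
In the limit, the first two items make the action free and minimal. The third makes the inclusion injective on $K$-theory, and the fourth ensures that every trace extends to $B$. So the Elliott invariant is unchanged. Finite dimensionality need not be tracked, since we never use it.
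\end{rmk}

\begin{proof}[Proof of Corollary~\ref{cor:C}]
A unital classifiable algebra $A$ is either a Kirchberg algebra, in which case it lies in $\CC$, or stably finite \cite{GJS}. In the second case, \cite{Li} gives $A\cong C^*_r(\CG,\Sigma)$ for a twist $\Sigma$ over a minimal, amenable, principal groupoid $\CG$. Then $\Sigma\times\CH$ is a twist over $\CG\times\CH$ whose reduced $C^*$-algebra is $A\otimes\CZ\cong A$, and Theorem~\ref{thm:B} applies.

The main theorem of \cite{IR} states that every stably finite classifiable algebra is $C^*_r(\CG)$ for a second countable, locally compact Hausdorff, principal \'etale groupoid $\CG$. For unital $A$ the unit space is compact, and $\CG$ is minimal and amenable because $A$ is simple and nuclear. The same argument then applies without a twist.
\end{proof}

\begin{rmk}
Evington and Sibbel \cite{ES} recently constructed principal models for all UCT Kirchberg algebras. With these models, Theorem~\ref{thm:B} also covers case (2), and Proposition~\ref{prop:infinite} can be omitted.
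\end{rmk}

\end{document}
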